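\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf 1}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\numberwithin{equation}{section}

\title{Distinct adjacent sums and rainbow Hamilton cycles in abelian groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B75; Secondary 05C45, 05B15, 20K01}
\keywords{rainbow Hamilton cycle, Snevily's conjecture, harmonious ordering, determinant, finite abelian group}

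\begin{document}

\begin{abstract}
In 2013, Sun conjectured that any three or more distinct elements of an abelian group of odd order can be arranged in a circle so that the sums of adjacent elements are pairwise distinct. This is a Hamiltonian analogue of Snevily's conjecture. In this paper, we prove Sun's conjecture in full. The proof evaluates a weighted count of Hamilton cycles in characteristic $2$ as a product of determinants of characters.
\end{abstract}

\maketitle

\section{Introduction}
All groups in this paper are abelian and written additively. For a finite subset $A$ of a group $G$, consider the complete graph on $A$, and give the edge $\{x,y\}$ the \emph{color} $x+y$. A subgraph is \emph{rainbow} if its edges have pairwise distinct colors.

Snevily \cite{Sn} conjectured that if $A$ and $B$ are subsets of equal size in a group of odd order, then there is a bijection $\pi\colon A\to B$ for which the sums $a+\pi(a)$ are pairwise distinct. This was proved by Alon \cite{Al} for groups of prime order, by Dasgupta, K\'arolyi, Serra, and Szegedy \cite{DKSS} for cyclic groups, and by Arsovski \cite{Ar} in general. When $A=B$, the identity map is a solution. In 2013, Sun predicted that in this case one can even take $\pi$ to be a single cycle, that is, that $A$ carries a rainbow Hamilton cycle.

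\begin{conjecture}[{\cite[Conjecture 3.3(i)]{Sun}}]\label{conj}
Let $G$ be a finite abelian group of odd order, and let $A\subseteq G$ with $|A|=n\ge3$. Then the elements of $A$ can be numbered $a_1,\dots,a_n$ so that
\[
a_1+a_2,\quad a_2+a_3,\quad\dots,\quad a_{n-1}+a_n,\quad a_n+a_1
\]
are pairwise distinct.
\end{conjecture}

Some related results were already available. Sun \cite{Sun} verified the same statement in torsion-free groups, using a linear order. When $A=G$, such a numbering is called a \emph{harmonious ordering}, and its existence is due to Beals, Gallian, Headley, and Jungreis \cite{BGHJ}; see also Lev \cite{Lev}, and M\"uyesser and Pokrovskiy \cite{MP} for large groups that need not be abelian. For an arbitrary set $A$, the coloring above is proper. Thus the recent proof of Andersen's conjecture for large $n$ by Bowtell, Montgomery, M\"uyesser, and Pokrovskiy \cite{BMMP} gives a rainbow path through $n-1$ elements of $A$ once $n$ is sufficiently large. We are not aware of an earlier proof of Conjecture~\ref{conj} even for groups of prime order.

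We prove the conjecture for all $G$ and all $n$.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} is true.
\end{theorem}

A finitely generated abelian group with no element of order $2$ has the form $\mathbb Z^d\times T$ with $|T|$ odd. Reducing $\mathbb Z^d$ modulo a large odd integer gives the following extension.

\begin{corollary}
In an abelian group with no element of order $2$, every finite set of at least three elements carries a rainbow Hamilton cycle.
\end{corollary}

The restriction on elements of order $2$ cannot simply be dropped: adding up all the colors shows that a cyclic group of even order has no harmonious ordering. We do not address the second part of \cite[Conjecture 3.3]{Sun}, which concerns differences.

Our starting point is the parity method of Yip, Yoo, and Yu \cite[Section~5]{YYY}. They count permutations with distinct differences modulo $2$, evaluate the count as a product of two determinants using characters with values in $\overline{\F_2}$, and then use inversion as an involution. We count weighted $2$-factors in this way, and invert one cycle at a time, so that only Hamilton cycles survive. For example, let $G$ have odd prime order and let $x\mapsto\alpha_x$ be a nontrivial character with values in $\overline{\F_2}$. Lemma~\ref{lem:shadow} below specializes to
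\begin{equation}\label{eq:model}
\sum_Z\ \det\big((\alpha_x\alpha_y)^i\big)_{\{x,y\}\in Z,\ 0\le i<n}\prod_{\{x,y\}\in Z}(\alpha_x+\alpha_y)
=\Big(\det(\alpha_x^i)_{x\in A,\ 0\le i<n}\Big)^2\prod_{x\in A}\alpha_x,
\end{equation}
where $Z$ runs over the Hamilton cycles on $A$. The right-hand side is nonzero, and only rainbow cycles contribute to the left-hand side. The use of characteristic $2$ to detect distinct sums goes back to \cite{DKSS,Ar}, and the cancellation of cycles by reversal is familiar from the work of Bj\"orklund \cite{Bj} and of Bj\"orklund and Husfeldt \cite{BH} on Hamiltonicity.

In a noncyclic group, there may be no character that is injective on $A$. We therefore pass to the quotient by a subgroup of prime order, stack rainbow cycles of the quotient in layers, and join the layers so that the resulting count is again a single product of determinants.

\smallskip
Section~\ref{sec:count} sets up the count. Section~\ref{sec:main} gives the main construction, and Sections~\ref{sec:full} and~\ref{sec:small} treat the sets that it does not cover.

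\section{Counting Hamilton cycles in characteristic $2$}\label{sec:count}

\subsection{Preliminaries}
From now on, $G$ and $A$ are as in Conjecture~\ref{conj}. Let $p$ be the smallest prime dividing $|G|$, let $H$ be a subgroup of order $p$, and put $Q:=G/H$. We argue by induction on $|G|$, so we assume that Theorem~\ref{thm:main} holds in $Q$. This assumption is vacuous when $Q$ is trivial.

For $q\in Q$, the \emph{fiber} over $q$ is $A_q:=A\cap q$. Put
\[
k_q:=|A_q|,\qquad V_i:=\{q\in Q:k_q>i\},\qquad V:=V_0.
\]
Let $r\ge s\ge t$ be the three largest fiber sizes, completed by zeros if $|V|<3$. Let $u$ be a vertex of $V$ with $k_u=r$ and, if $s\ge1$, let $v\ne u$ satisfy $k_v=s$. For $i<t$ we have $|V_i|\ge3$, so $V_i$ carries a rainbow Hamilton cycle in $Q$.

Put $\K:=\overline{\F_2}$. Every character $H\to\K^\times$ extends to $G$, because $\K^\times$ is divisible. Fix a character $x\mapsto\alpha_x$ of $G$ that is nontrivial on $H$. On each fiber the values $\alpha_x$ are distinct and $\alpha_x^p$ is constant. For a list $J$ of $k_q$ integers, put
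\[
D_q(J):=\det(\alpha_x^j)_{x\in A_q,\ j\in J}.
\]
In characteristic $2$, this determinant is also a permanent. We use three standard facts.
\begin{itemize}
\item[(D1)] If two entries of $J$ are congruent modulo $p$, then $D_q(J)=0$.
\item[(D2)] If $J$ consists of consecutive integers, then $D_q(J)\neq0$.
\item[(D3)] $D_q(0,\dots,k_q-2,k_q)=D_q(0,\dots,k_q-1)\sum_{x\in A_q}\alpha_x$.
\end{itemize}

For each $q\in V$, introduce two symbols $q$ and $q^+$, called \emph{half-edges} at $q$; the second is \emph{raised}. An \emph{edge} is an unordered pair of distinct symbols, such as $uv$, $u^+v$, or the loop $uu^+$. Note that every loop has exactly one raised half-edge. The \emph{class} of an edge between $q$ and $q'$ is $q+q'\in Q$, and a \emph{layer} is a set of edges with pairwise distinct classes. A \emph{layering} is a finite sequence $\La=(\La_0,\La_1,\dots)$ of layers having, in total, exactly $2k_q$ half-edges at each $q\in V$. A half-edge in $\La_i$ has \emph{height} $i+1$ if it is raised, and height $i$ otherwise.

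A \emph{lift} of $\La$ assigns a point of $A_q$ to each half-edge at $q$, in such a way that every point of $A$ is used twice. A lift defines a $2$-regular multigraph on $A$, which is a Hamilton cycle if it is connected. The \emph{weight} of the lift is the product, over all half-edges, of $\alpha_x^h$, where $x$ is the assigned point and $h$ is the height. Let $S(\La)\in\K$ be the sum of the weights of the connected lifts.

Finally, take an indeterminate $z_e$ for each edge $e$, and put $z^\La:=\prod_i\prod_{e\in\La_i}z_e$. A \emph{swap} exchanges two edges of the same class between two layers.

\begin{lemma}\label{lem:rainbow}
Let $\mathcal L$ be a finite set of layerings that is closed under swaps. If $\sum_{\La\in\mathcal L}S(\La)z^\La\ne0$, then $A$ carries a rainbow Hamilton cycle.
\end{lemma}

\begin{proof}
Suppose not. In every Hamilton cycle on $A$, fix two edges $\{x,y\}$ and $\{x',y'\}$ of the same color. In a connected lift producing this cycle, they come from edges of the same class, hence from different layers. Swap these two edges together with their assigned points. The cycle and the monomial $z^\La$ do not change, and neither does the weight, since $\alpha_x\alpha_y=\alpha_{x'}\alpha_{y'}$. This pairs up the terms of the sum, which therefore vanishes.
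\end{proof}

\subsection{A determinant formula for lifts}
An \emph{orientation} of $\La$ declares one half-edge of each edge to be its tail and the other to be its head. It is \emph{balanced} if there are $k_q$ tails and $k_q$ heads at each $q$. In that case, let $J_q$ and $J'_q$ be the lists of their respective heights.

\begin{lemma}\label{lem:det}
Fix an edge $e_0$ of $\La$ and a direction for it. Then
\begin{equation}\label{eq:det}
S(\La)=\sum\ \prod_{q\in V}D_q(J_q)D_q(J'_q),
\end{equation}
where the sum runs over the balanced orientations giving $e_0$ this direction.
\end{lemma}

\begin{proof}
Expand the determinants as permanents. A term of the expansion consists of a lift, together with an orientation in which each point of $A$ receives one tail and one head. Its value is the weight of the lift. A lift with $c$ cycles has $2^{c-1}$ such orientations extending the direction of $e_0$, so it contributes only when $c=1$.
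\end{proof}

The \emph{shadow} of $\La$ is the multigraph obtained by attaching each half-edge at $q$ of height $h$ to the vertex $(q,h)$. We say that this vertex lies \emph{over} $q$. The shadow of a single layer is defined in the same way.

\begin{lemma}\label{lem:shadow}
Let $\La$ be a layering.
\begin{enumerate}
\item If $S(\La)\ne0$, then the shadow has maximum degree at most $2$. If, in addition, the shadow is disconnected, then none of its components is a cycle.
\item Suppose that the shadow is a path whose ends lie over the same vertex, or consists of two disjoint paths, each joining a vertex over $a$ to a vertex over $b$, where $a\ne b$. Then $S(\La)=\prod_qD_q(J_q)D_q(J'_q)$. Here $J_q$ and $J'_q$ both contain the heights of the inner vertices over $q$; if two ends lie over $q$, then one of their heights goes to $J_q$ and the other to $J'_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
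By (D1), in a nonzero term of~\eqref{eq:det} each vertex of the shadow receives at most one tail and at most one head. Thus all degrees are at most $2$, and each path or cycle is oriented consistently. If a proper component is a cycle, choose $e_0$ outside it. Reversing this cycle preserves all $J_q$ and $J'_q$, so the nonzero terms cancel in pairs. This proves (1). In (2), the direction of $e_0$ orients one path, and balance determines the direction of the other, if there is one.
\end{proof}

Identity~\eqref{eq:model} is the case in which $V=\{u\}$ and $\La_i=\{uu^+\}$ for $0\le i<n$.

We record two remarks for later use. Lemmas~\ref{lem:det} and~\ref{lem:shadow} hold for any assignment of integer heights to the half-edges. Also, Lemmas~\ref{lem:rainbow}--\ref{lem:shadow} remain valid, with the same proofs, if a fiber is split into smaller \emph{cells} and each cell is treated as a vertex, the classes still being computed in $Q$.

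\subsection{A rigidity criterion}
Let $S(\La)\ne0$, and let $j\ge1$ be an integer, which we call a \emph{level}. Heights are nonnegative, and each occurs at most twice at $q$. Hence at least $2\max(k_q-j,0)$ half-edges at $q$ have height at least $j$. Let $U_j$ be the multiset in which the multiplicity of $q$ is the excess over this minimum. Let $R_j$ be the multiset of vertices carrying the raised half-edges of $\La_{j-1}$. Writing $U_j(q)$ and $R_j(q)$ for multiplicities, we have
\begin{equation}\label{eq:level}
\#\{\text{half-edges at $q$ in }\La_j,\La_{j+1},\dots\}=2\max(k_q-j,0)+U_j(q)-R_j(q).
\end{equation}

Two layerings are \emph{similar} if they have the same set of classes in each layer and the same number of raised half-edges at each vertex. Whenever $\La'$ is a second layering, its multisets are denoted by $U'_j$ and $R'_j$. We write $\sum U$ for the sum in $Q$ of the elements of a multiset $U$.

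\begin{lemma}\label{lem:levels}
Let $\La$ and $\La'$ be similar, with $S(\La)\ne0$ and $S(\La')\neq0$.
\begin{enumerate}
\item If $q\in U'_j$ and $j\le k_q$, then $q\in U'_i$ for all $j\le i\le k_q$.
\item $|U'_j|-|R'_j|=|U_j|-|R_j|$ and $\sum U'_j-\sum R'_j=\sum U_j-\sum R_j$. In particular, if $U_j=R_j$ and $|R'_j|=1$, then $U'_j=R'_j$.
\item If $\La_i\ne\emptyset$ for some $i\ge j$, then $U'_j$ and $R'_j$ are not both empty.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j<k_q$, the difference $U'_{j+1}(q)-U'_j(q)$ equals $2$ minus the number of half-edges at $q$ of height $j$, so it is nonnegative.

(2) Sum~\eqref{eq:level} over $q$, first as it stands and then multiplied by $q$. The left-hand sides give twice the number of classes, and the sum of the classes, in the layers $j,j+1,\dots$. These are the same for $\La$ and $\La'$.

(3) Suppose that both are empty, and call the edges of $\La'_0,\dots,\La'_{j-1}$ \emph{low}. Their half-edges are exactly those of height less than $j$, and there are $2\min(j,k_q)$ of them at $q$. Choose $e_0$ not low, and reverse all low edges in a nonzero term of~\eqref{eq:det}. If $k_q\le j$, this interchanges $J_q$ and $J'_q$. If $k_q>j$, then each of the heights $0,\dots,j-1$ occurs once as a tail and once as a head, so $J_q$ and $J'_q$ are unchanged. Thus the nonzero terms cancel in pairs, contradicting $S(\La')\ne0$.
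\end{proof}

Call $\La$ \emph{good} if its shadow is as in Lemma~\ref{lem:shadow}(2), the shadow of each nonempty layer is a path, and $S(\La)\ne0$. Call a good layering \emph{rigid} if every similar layering $\La'$ with $S(\La')\ne0$ satisfies $U'_j=U_j$ and $R'_j=R_j$ for all $j$.

\begin{proposition}\label{prop:rigid}
If there is a rigid layering, then $A$ carries a rainbow Hamilton cycle.
\end{proposition}

\begin{proof}
Let $\La$ be rigid, and let $\mathcal L$ be the set of layerings similar to it. This set is finite and closed under swaps. Let $\mathcal P_i$ be the set of layers that have the same classes and the same multiset of half-edges as $\La_i$, and whose shadow is a path. Here $i$ ranges over the nonempty layers, so $\La_i\in\mathcal P_i$.

Suppose that $\La'\in\mathcal L$ and $S(\La')\ne0$. By rigidity and~\eqref{eq:level}, $\La'_i$ has the same multiset of half-edges as $\La_i$. Its shadow is therefore a path together with some cycles, and Lemma~\ref{lem:shadow}(1) excludes the cycles. Thus $\La'_i\in\mathcal P_i$.

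Conversely, choose $\La'_i\in\mathcal P_i$ arbitrarily for each $i$. The shadow of $\La'_i$ has the same vertices and the same ends as that of $\La_i$. Hence $\La'\in\mathcal L$, and $S(\La')=S(\La)$ by Lemma~\ref{lem:shadow}(2). It follows that
\[
\sum_{\La'\in\mathcal L}S(\La')z^{\La'}=S(\La)\prod_i\Big(\sum_{P\in\mathcal P_i}\prod_{e\in P}z_e\Big).
\]
Each inner sum is a nonempty sum of distinct monomials, so Lemma~\ref{lem:rainbow} applies.
\end{proof}

Our layerings are assembled mainly from two pieces. For $i<t$ and $q\in V_i$, let $Z_i(q)$ be a rainbow Hamilton cycle on $V_i$ with one half-edge at $q$ raised. When it is used as layer $i$, its shadow is a path from $(q,i)$ to $(q,i+1)$. A \emph{pair} consists of two consecutive layers
\[
\La_i=\{uv,\ vv^+\},\qquad \La_{i+1}=\{uv,\ uu^+\}.
\]
Its shadow is the path $(u,i),(v,i),(v,i+1),(u,i+1),(u,i+2)$.

\section{The main construction}\label{sec:main}

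Let $\mathcal E:=\{(1,1,1),(2,1,1),(2,2,2),(3,3,1)\}$. In this section we prove the following.

\begin{proposition}\label{prop:main}
Suppose that $(r,s,t)\notin\mathcal E$, and that $s-t$ is even or $s<p$. Then $A$ carries a rainbow Hamilton cycle.
\end{proposition}

Put $m:=s-t$. Take $\La_i=Z_i(u)$ for $i<t$, followed by $\lfloor m/2\rfloor$ pairs. The remaining layers depend on the parity of $m$.
\begin{itemize}
\item If $m$ is even, take $\La_i=\{uu^+\}$ for $s\le i<r$.
\item If $m$ is odd, take $\La_{s-1}=\{uv\}$. Take $\La_s=\{uv\}$ if $r=s$, and $\La_s=\{uv,uu^+\}$ if $r>s$. Finally, take $\La_i=\{uu^+\}$ for $s<i<r$.
\end{itemize}

If $m$ is even, the shadow is a path from $(u,0)$ to $(u,r)$, and $\La$ is good by Lemma~\ref{lem:shadow}(2) and (D2). If $m$ is odd, it consists of a path from $(u,0)$ to $(v,s-1)$ and a path from $(v,s)$ to $(u,r)$. By (D2) and (D3), $\La$ is then good provided that $\sum_{x\in A_v}\alpha_x\ne0$. We can choose the character so that this holds. Indeed, $0<s<p$, so a translate of $A_v$ is a nonempty proper subset of $H$. Its indicator function is not constant, and by Fourier inversion over $\K$ it has a nonzero Fourier coefficient at a nontrivial character of $H$.

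The levels $1,\dots,r$ are of three kinds.
\begin{itemize}
\item The levels $t+1,t+3,\dots,t+2\lfloor m/2\rfloor-1$ are \emph{twisted}: $U_j=\{u\}$ and $R_j=\{v\}$.
\item If $m$ is odd, level $s$ is \emph{special}: $U_s=\{u,v\}$ and $R_s=\emptyset$.
\item All other levels are \emph{plain}: $U_j=R_j=\{u\}$.
\end{itemize}

We show that $\La$ is rigid. Let $\La'$ be similar to $\La$, with $S(\La')\ne0$. Its raised half-edges all lie at $u$ or $v$. By Lemma~\ref{lem:levels}(2), at a twisted level $j$,
\begin{equation}\label{eq:twisted}
|R'_j|=1\quad\Longrightarrow\quad U'_j=\{u\}\ \text{ or }\ U'_j=\{2u-v\}.
\end{equation}
Note that $2u-v\notin\{u,v\}$, since $|Q|$ is odd.

\begin{claim}\label{cl:first}
Suppose that $t\ge1$, and that $|R'_j|=|R_j|$ for $j=1$ and for every twisted level $j$. Then $U'_1=\{u\}$.
\end{claim}

\begin{poc}
Level $1$ is plain, so $U'_1=R'_1$ is $\{u\}$ or $\{v\}$. In the latter case, $v$ carries a raised half-edge, so level $t+1$ is twisted and $t+1<s$. Then $v\in U'_{t+1}$ by Lemma~\ref{lem:levels}(1), contrary to~\eqref{eq:twisted}.
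\end{poc}

\begin{claim}\label{cl:sizes}
We have $|R'_j|=|R_j|$ for all $j$.
\end{claim}

\begin{poc}
By Lemma~\ref{lem:levels}(2) and (3), $|R'_j|\ge|R_j|$ for $j\le r-1$. The two layerings have equally many raised half-edges. Thus we are done if level $r$ is special, or if $R'_r\ne\emptyset$.

Suppose then that level $r$ is plain and $R'_r=\emptyset$. Exactly one level $j\le r-1$ has $|R'_j|>|R_j|$; call it \emph{heavy}. Moreover, $U'_r=\emptyset$. By Lemma~\ref{lem:levels}(1), $u$ belongs to no $U'_j$ with $j\le r$, and the same is true of $v$ if $s=r$.

If $t=0$, then $\La'_{r-1}$ contains an edge of class $2u$. Since $V\subseteq\{u,v\}$, this edge is the loop $uu^+$, contradicting $R'_r=\emptyset$. Hence $t\ge1$. It follows that $r\ge3$, because $(r,s,t)\notin\mathcal E$ and level $r$ is special for $(r,s,t)=(2,2,1)$.

Suppose that $r=s$, so that $m$ is even. A plain level $j\le r-1$ that is not heavy would have $U'_j=\{u\}$ or $\{v\}$, which is impossible. There are $t+m/2-1$ plain levels below $r$, so $t+m/2\le2$. This forces $(r,s,t)\in\mathcal E$, a contradiction.

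Suppose that $r>s$. The set of classes of $\La'_{r-1}$ is $\{2u,u+v\}$ if level $r-1$ is special, and $\{2u\}$ otherwise. The edge of class $2u$ is not a loop, so it does not meet $u$. But at least two half-edges at $u$ have height at least $r-1$. Hence $|R'_{r-1}|\ge1$ in the special case, and $|R'_{r-1}|\ge2$ otherwise. Thus level $r-1$ is the heavy one. Level $1$ and all twisted levels lie below it, so Claim~\ref{cl:first} gives $u\in U'_1$, a contradiction.
\end{poc}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We first check that $u\in U'_1$. If $t\ge1$, this follows from the two claims. If $t=0$, then $V\subseteq\{u,v\}$, and we use Claim~\ref{cl:sizes}. For $s=0$, we have $U'_1=R'_1=\{u\}$. For $s=1$, the multiset $U'_1$ consists of two elements of $V$ with sum $u+v$, so it is $\{u,v\}$. For $s\ge2$, level $1$ is twisted, and~\eqref{eq:twisted} gives $U'_1=\{u\}$.

By Lemma~\ref{lem:levels}(1), $u\in U'_j$ for all $j\le r$. Claim~\ref{cl:sizes} and Lemma~\ref{lem:levels}(2) now give $U'_j=U_j$ and $R'_j=R_j$ for all $j$. Thus $\La$ is rigid, and Proposition~\ref{prop:rigid} applies.
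\end{proof}

\section{Two full fibers}\label{sec:full}

If $A_v$ is a full coset of $H$, then $\sum_{x\in A_v}\alpha_x=0$, and the construction above fails for odd $m$. We now deal with this situation.

\begin{proposition}\label{prop:full}
If $r=s=p$ and $p-t$ is odd, then $A$ carries a rainbow Hamilton cycle.
\end{proposition}

\begin{proof}
Note that $t$ is even. When $t=p-1$, let $W$ be the nonempty set of vertices whose fibers have size $p-1$, so that $V_{p-2}=W\cup\{u,v\}$. In Cases 1--3 we construct a rigid layering $\La$, and $\La'$ denotes an arbitrary similar layering with $S(\La')\ne0$.

\medskip
\textbf{Case 1: $t\le p-3$.}\\
Take $\La_i=Z_i(u)$ for $i<t$, followed by $(p-3-t)/2$ pairs, and then
\[
\La_{p-3}=\{uu^+,\ u^+v,\ vv^+\},\qquad \La_{p-2}=\{vv^+\},\qquad \La_{p-1}=\{uv,\ uu^+\}.
\]
The shadow is a path from $(u,0)$ to $(u,p)$, so $\La$ is good. We have $U_j=\{u\}$ for $1\le j\le p$, and hence $\sum_j|U'_j|=p$ by Lemma~\ref{lem:levels}(2).

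All heights in $\La'$ lie between $0$ and $p$. By (D1), in a nonzero term of~\eqref{eq:det} each of $J_u,J'_u,J_v,J'_v$ is $\{0,\dots,p-1\}$ or $\{1,\dots,p\}$. Thus if $u$ or $v$ belongs to some $U'_j$, then it belongs to all of $U'_1,\dots,U'_p$.

Suppose that the edge of class $2u$ in $\La'_{p-1}$ is not a loop. Then it has an end $q\notin\{u,v\}$, so $t\ge2$, and $q\in U'_j$ for $t\le j\le p-1$. Since $\sum_j|U'_j|=p$, neither $u$ nor $v$ belongs to any $U'_j$. For $j\le t$ we have $U_j=R_j$, and raised half-edges lie only at $u$ and $v$. So Lemma~\ref{lem:levels}(2) and (3) force $|U'_j|\ge2$ for $j\le t$. This gives $p\ge2t+(p-1-t)>p$, a contradiction.

Hence this edge is $uu^+$. Then $u\in U'_p$, and so $U'_j=\{u\}$ for $1\le j\le p$. Therefore $R'_j$ and $R_j$ have the same size and the same sum. Each nonempty $R_j$ is $\{u\}$, $\{v\}$, or $\{u,u,v\}$, so the multiplicities of $v$ in $R'_j$ and $R_j$ differ by at most $2$. As $u-v$ has odd order greater than $1$, we obtain $R'_j=R_j$.

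\medskip
\textbf{Case 2: $t=p-1$ and $|W|\ge2$.}\\
For distinct $a,b\in W$, at least one of the paths $a,u,v,b$ and $a,v,u,b$ is rainbow, since otherwise $2(u-v)=0$. We claim that for some such $a,b$ there is also a rainbow Hamilton path on $V_{p-2}$ from $a$ to $b$. If $|W|=2$, we have just found one. If $|W|\ge3$, then a rainbow Hamilton cycle on $V_{p-2}$ has at least five edges, and we delete one that avoids $u$ and $v$.

Take $\La_i=Z_i(a)$ for $i\le p-3$, let $\La_{p-2}$ be this Hamilton path, and let $\La_{p-1}$ be a rainbow path $a,u,v,b$ or $a,v,u,b$. The shadow consists of a path from $(a,0)$ to $(b,p-2)$ and a path from $(b,p-1)$ to $(a,p-1)$. Since $A_b$ is a coset with one point removed, $\sum_{x\in A_b}\alpha_x\ne0$. Thus $\La$ is good by (D2) and (D3).

We have $U_j=R_j=\{a\}$ for $j\le p-2$, while $U_{p-1}=\{a,b\}$ and $R_{p-1}=\emptyset$. There are only $p-2$ raised half-edges, all at $a$. By Lemma~\ref{lem:levels}(2) and (3), $U'_j=R'_j=\{a\}$ for $j\le p-2$, and all later $R'_j$ are empty. Then $U'_{p-1}$ contains $a$, has two elements, and has sum $a+b$. Hence it equals $\{a,b\}$.

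\medskip
\textbf{Case 3: $t=p-1$, $W=\{w\}$, and $u+w\ne2v$ or $v+w\ne2u$.}\\
By symmetry, assume that $u+w\ne2v$. Take $\La_i=Z_i(w)$ for $i\le p-3$, and
\[
\La_{p-2}=\{wu,\ uu^+,\ u^+v,\ vv^+\},\qquad \La_{p-1}=\{vw\}.
\]
The four classes in $\La_{p-2}$ are distinct. The shadow is a path from $(w,0)$ to $(w,p-1)$, so $\La$ is good. We have $U_j=R_j=\{w\}$ for $j\le p-2$, while $U_{p-1}=\{w\}$ and $R_{p-1}=\{u,u,v\}$.

If $U'_{p-1}=\emptyset$, then no half-edge at $w$ has height $p-1$. By Lemma~\ref{lem:levels}(2), $R'_{p-1}$ is then obtained from $\{u,u,v\}$ by deleting one element, and its sum is $2u+v-w$. This is impossible, as $w\notin\{u,v\}$. Hence $|R'_{p-1}|\ge3$.

Also, $|R'_j|\ge1$ for $j\le p-2$, and there are $p+1$ raised half-edges. So equality holds throughout, and $U'_p=R'_p=\emptyset$. By Lemma~\ref{lem:levels}(1), neither $u$ nor $v$ belongs to any $U'_j$. It follows that $U'_j=R'_j=\{w\}$ for $j\le p-2$, and then that $R'_{p-1}=\{u,u,v\}$ and $U'_{p-1}=\{w\}$.

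\medskip
\textbf{Case 4: $t=p-1$, $W=\{w\}$, $u+w=2v$, and $v+w=2u$.}\\
Here $3(u-v)=0$, so $p=3$ by the choice of $p$. Take
\[
\La_0=Z_0(w),\qquad \La_1=\{uu^+,\ uv,\ vv^+\},\qquad \La_2=\{uw^+,\ vw\}.
\]
If the cycle $Z_0(w)$ joins $w$ to $u$ or $v$, we name these two vertices so that it joins $w$ to $u$, and we raise the half-edge at $w$ on that edge. With this choice, any two edges of $\La$ with the same ends are identical.

Replacing the height $3$ at $w$ by $0$ multiplies $S(\La)$ by a nonzero constant. It turns the shadow into a path from $(w,1)$ to $(w,2)$. Since $D_w(0,1)D_w(0,2)=D_w(0,1)^3\ne0$, Lemma~\ref{lem:shadow}(2) gives $S(\La)\ne0$.

Let $\La'$ be obtained from $\La$ by swaps, with $S(\La')\ne0$. By (D1), each residue modulo $3$ occurs exactly twice among the heights at $u$, and likewise at $v$. The loop at $v$ supplies the height $2$ at most once, and all other half-edges at $v$ are unraised. So $\La'_2$ contains a non-loop edge at $v$, which must join $v$ and $w$, and the loop at $v$ lies in layer $1$ or $2$. The same holds for $u$. Therefore $\La'_2=\La_2$, and both loops lie in $\La'_1$. The remaining edge of $\La'_1$ has class $u+v$, and it must supply a second half-edge of height $1$ at $u$. So it is $uv$, and $\La'=\La$. Lemma~\ref{lem:rainbow} now applies to the set of layerings obtained from $\La$ by swaps.
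\end{proof}

\section{Small fibers}\label{sec:small}

It remains to treat the four triples in $\mathcal E$. Only $(2,2,2)$ needs the determinant formula.

\subsection{Fibers of size two}

\begin{proposition}\label{prop:two}
If $(r,s,t)=(2,2,2)$, then $A$ carries a rainbow Hamilton cycle.
\end{proposition}

\begin{proof}
In this proof no half-edge is raised, and $u,v$ denote vertices of $V_1$ to be chosen later. For $i\in\{0,1\}$, let $C_i$ be the set of classes of some rainbow Hamilton cycle on $V_i$. Assign to the pairs of vertices real costs that are linearly independent over $\mathbb Q$. Among the rainbow Hamilton cycles on $V_i$ with set of classes $C_i$, let $Z_i$ have the least total cost. Then $(Z_0,Z_1)$ is the only pair of such cycles whose union is the multigraph $Z_0\cup Z_1$.

Put $C:=C_0\cap C_1$. For $X\subseteq C$, let $\La^X$ be obtained from $(Z_0,Z_1)$ by swapping the two edges of each class in $X$. The set of all $\La^X$ is closed under swaps, and $z^{\La^X}$ does not depend on $X$. Let $\delta_X(q)$ be the resulting change in the degree of $q$ in layer $1$. Then
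\begin{equation}\label{eq:delta}
\sum_q\delta_X(q)=0,\qquad \sum_q\delta_X(q)\,q=0,\qquad \delta_X(q)\ge0\ \text{ for }q\notin V_1.
\end{equation}

We will split one or two fibers into single points. If $q\in V_1$ is not split and $S(\La^X)\ne0$, then its four half-edges have heights $0,0,1,1$, so $\delta_X(q)=0$. To \emph{cut at $v$} means to split $A_v=\{x,y\}$ and to attach, in each $Z_i$, one edge at $v$ to $x$ and the other to $y$. An edge common to $Z_0$ and $Z_1$ is attached to the same point in both. The shadow of $\La^\emptyset$ then consists of two paths from $x$ to $y$, so $S(\La^\emptyset)\ne0$ by Lemma~\ref{lem:shadow}(2).

\medskip
\textbf{Case 1: for some $v\in V_1$, no set $X$ satisfies $\delta_X|_{V_1}=-2\cdot\one_v$.}\\
Cut at $v$, and suppose that $S(\La^X)\ne0$. By~\eqref{eq:delta} and our assumption, $\delta_X(v)\in\{0,-1\}$. The value $-1$ would force $v$ to equal a vertex outside $V_1$, again by~\eqref{eq:delta}. Hence $\delta_X=0$.

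The shadow is disconnected, so it has no cycle by Lemma~\ref{lem:shadow}(1). Each layer is therefore a path from $x$ to $y$, and becomes a rainbow Hamilton cycle on $V_i$ when $x$ and $y$ are identified. By the choice of $(Z_0,Z_1)$, only common edges have been swapped, so $\La^X=\La^\emptyset$. Lemma~\ref{lem:rainbow} applies.

\medskip
\textbf{Case 2: for every $v\in V_1$, there is a set $X_v$ with $\delta_{X_v}|_{V_1}=-2\cdot\one_v$.}\\
The linear map $\mathbb Q^C\to\mathbb Q^{V_1}$ sending $\one_X$ to $\delta_X|_{V_1}$ is surjective, and $|C|\le|C_1|=|V_1|$. So it is bijective. In particular, $C=C_1$, and $Z_0$ and $Z_1$ have no common edge. Note that $X_v$ contains the classes of both edges of $Z_1$ at $v$.

The sets $X_v$ are distinct, so we may fix $v$ with $X_v\ne C$. Since $Z_1$ is a cycle, some vertex $u\ne v$ meets exactly one edge of $Z_1$ whose class lies in $X_v$. Cut at $v$. Also split $A_u=\{x',y'\}$, attaching both edges of $Z_1$ at $u$ to one point and both edges of $Z_0$ at $u$ to the other. There are two ways to do this; denote the corresponding values of $S$ by $S_1$ and $S_2$. By Lemma~\ref{lem:shadow}(2),
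\[
S_1(\La^\emptyset)+S_2(\La^\emptyset)=c\,(\alpha_{x'}^2+\alpha_{y'}^2)
\]
for some $c\ne0$, and this is nonzero.

Now let $X\ne\emptyset$, and suppose that $S_1(\La^X)$ or $S_2(\La^X)$ is nonzero. Then $\delta_X|_{V_1}=-a\one_u-b\one_v$ for some integers $a,b$. By injectivity,
\[
2\cdot\one_X=a\one_{X_u}+b\one_{X_v}.
\]
One edge of $Z_1$ at $u$ has its class in $X_u\setminus X_v$, so $a\in\{0,2\}$. If $a=2$, then all four half-edges at $u$ have height $0$. If $a=0$, then $X=X_v$. In that case exactly one edge of each $Z_i$ at $u$ has been swapped, so each of $x',y'$ receives the heights $0$ and $1$. In both cases, interchanging $x'$ and $y'$ preserves the weight of every lift, and hence $S_1(\La^X)=S_2(\La^X)$.

It follows that $\sum_XS_1(\La^X)+\sum_XS_2(\La^X)\ne0$. So Lemma~\ref{lem:rainbow} applies to one of the two ways of splitting $A_u$.
\end{proof}

\subsection{Completion of the proof}

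\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:main}, \ref{prop:full}, and~\ref{prop:two}, we may assume that $(r,s,t)$ is $(1,1,1)$, $(2,1,1)$, or $(3,3,1)$. Let $Z$ be a rainbow Hamilton cycle on $V$. We identify each fiber of size one with its point. Edges of different classes have different colors, so only edges of the same class need to be compared.

\medskip
\textbf{Case 1: $(r,s,t)=(1,1,1)$.}\\
The cycle $Z$ itself is a rainbow Hamilton cycle on $A$.

\medskip
\textbf{Case 2: $(r,s,t)=(2,1,1)$.}\\
Write $Z=(u,q_1,\dots,q_\ell)$ and $A_u=\{x,y\}$, and consider the cycle
\[
(x,q_1,y,q_2,\dots,q_\ell).
\]
Its edges come from $Z$, except for $\{y,q_1\}$ and $\{y,q_2\}$. The first shares its class only with $\{x,q_1\}$, and their colors differ. The second shares its class with at most one other edge. If $\ell=2$, that edge is $\{x,q_2\}$, and again the colors differ. If $\ell>2$, that edge avoids $A_u$, so we can name $x$ and $y$ in such a way that its color is not $y+q_2$.

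\medskip
\textbf{Case 3: $(r,s,t)=(3,3,1)$.}\\
Replace $u$ in $Z$ by a path through the three points of $A_u$, and do the same for $v$. The two new edges in $A_u$ have class $2u$ and different colors. At most one edge $e_u$ of $Z$ has class $2u$, and it does not meet $u$. Define $e_v$ in the same way.

Let $a$ be the end of the path in $A_u$ to which $e_v$ is attached; if there is no such end, designate either one. Define $b\in A_v$ similarly, using $e_u$. The color of $e_u$ depends only on $b$, and the color of $e_v$ only on $a$.

Given $a$ and $b$, we can order the path in $A_u$ so that it avoids the color of $e_u$, unless that color is the sum of the two points of $A_u\setminus\{a\}$. For each $b$, this excludes at most one $a$. Likewise, for each $a$, at most one $b$ is excluded. So at most six of the nine pairs $(a,b)$ are excluded, and any other pair gives a rainbow Hamilton cycle.

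\medskip
This completes the induction on $|G|$.
\end{proof}

\end{document}
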